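\documentclass[12pt,journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\defeq}{\triangleq}

\begin{document}

\title{A Short Proof of the Approximate Optimality\\ of Hierarchical Coded Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a hierarchical caching network, a server reaches its users through a
layer of mirrors, and both mirrors and users have memory. Karamchandani,
Niesen, Maddah-Ali, and Diggavi proved that a mixture of two coded caching
schemes attains the optimal rates on both hops at once, up to a
multiplicative constant $1/60$ and an additive constant $16$. Their proof
treats twelve memory subregimes for the first hop and two for the second.

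We give a short, self-contained proof without this case analysis. Each user
cache is divided into equal halves, and the files are divided in the better
of two ways. The resulting rate is bounded by a minimum of three terms, and
a single cut matches this minimum. The same inequality serves both hops. The
constants improve to $1/16$ and $1/2$.
\end{abstract}

\section{Introduction}
\label{Sec:Intro}

Caches allow a network to move part of its traffic from busy hours to quiet
ones. Maddah-Ali and Niesen~\cite{MN14,MN15} discovered that they do more:
if the stored content is chosen well, one coded transmission is useful to
many users who want different files. For a single layer of caches, their
schemes are optimal up to a constant factor. Stronger lower bounds have since
brought this factor close to two~\cite{WSW18,YMA}.

Karamchandani, Niesen, Maddah-Ali, and Diggavi~\cite{KNMD} extended the
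theory to two layers. They mix a scheme in which the mirrors decode with a
scheme in which the mirrors only forward. Their main theorem states that this
mixture achieves the optimal rate region up to a multiplicative constant
$c_1=1/60$ and an additive constant $c_2=16$. Zhang et al.~\cite{Zhang}
lowered the rate of the first hop and obtained $c_1=1/48$ and $c_2=4$ for
their improved scheme. Other work on this network concerns transmission
delay~\cite{WWCC}, centralized placement~\cite{KWC}, and coded
placement~\cite{PRR}.

Most of the effort in~\cite{KNMD} goes into comparing the achievable rates
with cut-set bounds. The mixing parameters are tuned separately in three
memory regimes. These are divided into twelve subregimes for the first hop,
and the second hop needs two more cases. Networks with fewer than four
mirrors, or fewer than four users per mirror, are left to a separate
reduction. The analysis in~\cite{Zhang} also proceeds by cases.

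In this paper, we replace that comparison by one inequality with a proof of
a few lines. It rests on three observations. First, if each scheme receives
half of every user cache, the second hop is approximately optimal however the
files are divided. Second, two ways of dividing the files suffice for the
first hop. The better of them has a rate bounded by a minimum of three terms,
and these terms are exactly the three limits on the size of a useful cut.
Third, the bounds for the second hop are those for the first hop of a network
with one mirror and no mirror memory, so they need no separate comparison.

The other ingredients are known. The two schemes, their mixture, and the idea
of cutting around some mirrors and their users come from~\cite{KNMD}. Our
parameter choices are variants of choices that appear there. Taking the size
of a cut to be a constant fraction of the target rate goes back
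to~\cite{MN14}. The form of the cut-set bound that we use, which involves no
rounding of the number of files, is due in the single-layer case to Wang,
Saeedi Bidokhti, and Wigger~\cite[Theorem~1]{WSW18}. We prove all of these
ingredients below, and rely only on basic properties of entropy and Fano's
inequality~\cite{CT}.

Section~\ref{Sec:Setting} fixes the model, and Section~\ref{Sec:Prelim}
reviews single-layer coded caching. The theorem is stated in
Section~\ref{Sec:Results}. Section~\ref{Sec:Schemes} describes the schemes
and bounds their rates. Section~\ref{Sec:Proof} deduces the theorem from two
lemmas, which are proved in Appendices~\ref{App:Lower} and~\ref{App:Gap}.

\section{Problem Setting}
\label{Sec:Setting}

We use the model of~\cite{KNMD}. A server holds $N$ independent files
$W_1,\dots,W_N$, each uniform on $\{0,1\}^F$. It broadcasts without error to
$K_1$ mirrors, and each mirror broadcasts without error to its own $K_2$
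users. As in~\cite{KNMD}, we assume $N\ge K_1K_2$. A mirror can store $M_1F$
bits and a user $M_2F$ bits. We write
\[
    p \defeq M_1/N, \qquad q \defeq M_2/N
\]
for the memory sizes as fractions of the library.

In the \emph{placement phase}, the memories are filled with arbitrary
functions of the files. In the \emph{delivery phase}, every user requests a
file, and the requests become known to all nodes. The server sends at most
$R_1F$ bits. Each mirror then sends at most $R_2F$ bits, computed from its
memory and the server's message. Each user estimates its file from its cache
and its mirror's message. Both phases may use randomness independent of the
files, but the placement may not depend on the requests.

The pair $(R_1,R_2)$ is \emph{feasible} if, for every $\varepsilon>0$ and all
large $F$, there is a scheme such that, for every choice of requests, all
users decode correctly with probability at least $1-\varepsilon$.

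\begin{definition}
The \emph{feasible rate region} $\mc{R}^\star(M_1,M_2)$ is the closure of the
set of feasible pairs $(R_1,R_2)$.
\end{definition}

Throughout, $a/0=\infty$ for $a>0$. We round all lengths of file pieces down
to integers and send the leftover bits of the requested files uncoded. This
respects the memory constraints and adds $O(1/F)$ to the rates, which the
closure absorbs. We therefore ignore rounding from now on.

\section{Preliminaries}
\label{Sec:Prelim}

We recall the single-layer scheme of~\cite{MN15}, with its random subfile
lengths replaced by their limiting values. A sender broadcasts to $K$ nodes,
each of which can store a fraction $x$ of the library. Define%
\footnote{The value $0$ for $x\ge1$ is also the one used in the rate bounds
of~\cite{KNMD}.}
\[
    r(x,K) \defeq
    \begin{cases}
        K, & x=0,\\
        \dfrac{1-x}{x}\bigl(1-(1-x)^K\bigr), & 0<x<1,\\
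        0, & x\ge1.
    \end{cases}
\]
Since $1-(1-x)^K\le\min\{Kx,1\}$ on $[0,1]$, we have for all $x\ge0$
\begin{equation}
    \label{Eqn:r}
    r(x,K)\le \max\{1-x,0\}\cdot\min\{K,1/x\}.
\end{equation}

If $x\ge1$, the nodes store everything and nothing is sent. Otherwise, let
$\pi(T)\defeq x^{|T|}(1-x)^{K-|T|}$ be the law of a random subset $T$ of the
nodes that contains each node independently with probability $x$. Cut each
file $W_n$ into subfiles $W_{n,T}$ of length $\pi(T)F$. Node $k$ stores the
subfiles with $k\in T$, which make up a fraction $x$ of each file.

Let $d_k$ be the request of node $k$. For each nonempty set $S$ of nodes, the
sender transmits the bitwise sum
\[
    X_S \defeq \bigoplus_{k\in S} W_{d_k,S\setminus\{k\}}.
\]
Note that these sums involve only the requested files. If $k\in S$, then node
$k$ has stored every term of $X_S$ other than $W_{d_k,S\setminus\{k\}}$.
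Hence it recovers all its missing subfiles from the sums with $k\in S$.

For $x>0$, the length of $X_S$ is $\frac{1-x}{x}\pi(S)F$. The sums needed by
a set $U$ of nodes thus have total length
\begin{equation}
    \label{Eqn:subset}
    \frac{1-x}{x}\sum_{S:\,S\cap U\ne\emptyset}\pi(S)\,F = r(x,|U|)\,F.
\end{equation}
For $x=0$, the files are sent uncoded and the total is again $r(x,|U|)F$. In
particular, the whole transmission has rate $r(x,K)$.

\section{Main Results}
\label{Sec:Results}

For $\alpha,\beta\in[0,1]$, let
\begin{subequations}
\label{Eqn:Rates}
\begin{align}
    R_1(\alpha,\beta) &\defeq \alpha K_2\, r\Bigl(\frac{p}{\alpha},K_1\Bigr)
        +(1-\alpha)\, r\Bigl(\frac{(1-\beta)q}{1-\alpha},K_1K_2\Bigr),\\
    R_2(\alpha,\beta) &\defeq \alpha\, r\Bigl(\frac{\beta q}{\alpha},K_2\Bigr)
        +(1-\alpha)\, r\Bigl(\frac{(1-\beta)q}{1-\alpha},K_2\Bigr),
\end{align}
\end{subequations}
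where a term is omitted if its weight $\alpha$ or $1-\alpha$ is zero.

\begin{definition}[\cite{KNMD}]
The region $\mc{R}_C(M_1,M_2)$ consists of all pairs $(R_1,R_2)$ such that
$R_1\ge R_1(\alpha,\beta)$ and $R_2\ge R_2(\alpha,\beta)$ for some
$\alpha,\beta\in[0,1]$.
\end{definition}

\begin{theorem}
\label{Thm:Main}
For all $K_1,K_2\ge1$, $N\ge K_1K_2$, and $M_1,M_2\ge0$,
\[
    \mc{R}_C(M_1,M_2)\subseteq\mc{R}^\star(M_1,M_2)
    \subseteq \tfrac1{16}\cdot\mc{R}_C(M_1,M_2)-\tfrac12,
\]
where the scaling and the shift act on both coordinates. Moreover, there is
one pair $(\alpha^\star,\beta^\star)$ such that every
$(R_1,R_2)\in\mc{R}^\star(M_1,M_2)$ satisfies
\begin{equation}
    \label{Eqn:Simultaneous}
    R_i\ge\tfrac1{16}R_i(\alpha^\star,\beta^\star)-\tfrac12,
    \qquad i=1,2.
\end{equation}
\end{theorem}

The theorem remains true if $1/16$ is replaced by a smaller positive constant
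and $1/2$ by a larger one. It therefore contains \cite[Theorem~1]{KNMD}, with
the constants $1/60$ and $16$ obtained there.
Inequality~\eqref{Eqn:Simultaneous} is the stronger conclusion, also drawn
in~\cite{KNMD}, that the two rates can be approximately minimized together.
The region achieved in~\cite{Zhang} contains $\mc{R}_C(M_1,M_2)$, so our
constants apply to it as well.

We will take $\beta^\star=1/2$, and $\alpha^\star$ equal to $1$ or $p$.
Neither value of $\alpha^\star$ is enough on its own.

\begin{example}
If $p=0$ and $q=1/2$, then $R_1(1,1/2)=K_1K_2$, whereas $R_1(p,1/2)\le3$. If
$p=1/2$ and $q=0$, then $R_1(p,1/2)=K_1K_2/2$, whereas $R_1(1,1/2)\le K_2$.
\end{example}

\section{Caching Schemes}
\label{Sec:Schemes}

The schemes in Sections~\ref{Sec:A}--\ref{Sec:G} are those of~\cite{KNMD}.
Our argument departs from theirs in Section~\ref{Sec:Choice}.

\subsection{Caching Scheme A}
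\label{Sec:A}

Apply the single-layer placement to the $K_1$ mirrors and, separately, to the
$K_2$ users of each mirror. The server runs $K_2$ rounds of single-layer
delivery. In round $j$, every mirror obtains the file requested by its $j$th
user. Each mirror then knows all files requested by its users, so it can
serve them by single-layer delivery. The two rates are $K_2\,r(p,K_1)$ and
$r(q,K_2)$.

\subsection{Caching Scheme B}
\label{Sec:B}

Leave the mirrors empty and apply the single-layer scheme to all $K_1K_2$
users. The server sends all the sums $X_S$. A mirror forwards $X_S$ exactly
when $S$ contains one of its users. By~\eqref{Eqn:subset}, the two rates are
$r(q,K_1K_2)$ and $r(q,K_2)$.

\subsection{Generalized Caching Scheme}
\label{Sec:G}

Cut each file into a first part of $\alpha F$ bits and a second part of
$(1-\alpha)F$ bits. Run scheme A on the first parts, using the mirror
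memories and a fraction $\beta$ of each user cache. Relative to this smaller
library, the memory fractions are $p/\alpha$ and $\beta q/\alpha$. Run scheme
B on the second parts, using the rest of each user cache, whose memory
fraction is $(1-\beta)q/(1-\alpha)$. Adding the rates of the two schemes with
weights $\alpha$ and $1-\alpha$ gives~\eqref{Eqn:Rates}.

\subsection{Choice of $\alpha^\star$ and $\beta^\star$}
\label{Sec:Choice}

Set $\beta^\star\defeq1/2$. If $p<1$, let $\alpha^\star$ be whichever of $1$
and $p$ gives the smaller value of $R_1(\alpha,1/2)$. If $p\ge1$, let
$\alpha^\star\defeq1$.

With $\alpha=1$, only scheme A is active. With $\alpha=p$, every mirror
stores the first parts of all files, and only scheme B uses the first hop.
Thus the server codes either for the mirrors or for the users, and never has
to do both.

\subsection{Achievable Rates}

For an integer $K\ge1$ and for $0\le x<1$, define
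\begin{equation}
    \label{Eqn:u}
    u(K,x)\defeq\min\Bigl\{KK_2,\ \frac{K_2}{x},\ \frac{2(1-x)}{q}\Bigr\}.
\end{equation}
If $p<1$, then~\eqref{Eqn:r} gives
\begin{align*}
    R_1(1,1/2) &= K_2\,r(p,K_1)
        \le(1-p)\min\Bigl\{K_1K_2,\frac{K_2}{p}\Bigr\},\\
    R_1(p,1/2) &= (1-p)\,r\Bigl(\frac{q}{2(1-p)},K_1K_2\Bigr)
        \le(1-p)\,\frac{2(1-p)}{q}.
\end{align*}
Taking the smaller of the two,
\begin{equation}
    \label{Eqn:Upper1}
    R_1(\alpha^\star,\beta^\star)\le(1-p)\,u(K_1,p).
\end{equation}
For any $p$ and $\alpha$, the rate $R_2(\alpha,1/2)$ is a weighted average of
values $r(x,K_2)$ with $x\ge q/2$. Hence, again by~\eqref{Eqn:r},
\begin{equation}
    \label{Eqn:Upper2}
    R_2(\alpha^\star,\beta^\star)\le\min\{K_2,2/q\}=u(1,0).
\end{equation}

\section{Proof of Theorem~\ref{Thm:Main}}
\label{Sec:Proof}

\subsection{Proof of $\mc{R}_C(M_1,M_2)\subseteq\mc{R}^\star(M_1,M_2)$}

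The scheme of Section~\ref{Sec:G} achieves the rates~\eqref{Eqn:Rates} for
all $\alpha,\beta\in[0,1]$, and increasing a rate preserves feasibility.
\hfill\IEEEQED

\subsection{Proof of
$\mc{R}^\star(M_1,M_2)\subseteq\frac1{16}\cdot\mc{R}_C(M_1,M_2)-\frac12$}

We need a cut-set bound, proved in Appendix~\ref{App:Lower}, and a numerical
inequality, proved in Appendix~\ref{App:Gap}. In both, $s$ is an integer.

\begin{lemma}
\label{Lem:Cut}
Every $(R_1,R_2)\in\mc{R}^\star(M_1,M_2)$ satisfies
\begin{align}
    R_1&\ge s\bigl(1-\lceil s/K_2\rceil p-sq\bigr),
        &&0\le s\le K_1K_2, \label{Eqn:Cut1}\\
    R_2&\ge s(1-sq), &&0\le s\le K_2. \label{Eqn:Cut2}
\end{align}
\end{lemma}

\begin{lemma}
\label{Lem:Gap}
Let $K\ge1$ be an integer and let $0\le x<1$. If
$R\ge s\bigl(1-\lceil s/K_2\rceil x-sq\bigr)$ for all $0\le s\le KK_2$, then
\[
    R\ge\tfrac1{16}(1-x)\,u(K,x)-\tfrac12.
\]
\end{lemma}

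Let $(R_1,R_2)\in\mc{R}^\star(M_1,M_2)$. By~\eqref{Eqn:Cut2},
Lemma~\ref{Lem:Gap} applies to $R_2$ with $(K,x)=(1,0)$. Together
with~\eqref{Eqn:Upper2}, this gives~\eqref{Eqn:Simultaneous} for $i=2$.

If $p<1$, then by~\eqref{Eqn:Cut1} the lemma applies to $R_1$ with
$(K,x)=(K_1,p)$. Together with~\eqref{Eqn:Upper1}, this
gives~\eqref{Eqn:Simultaneous} for $i=1$. If $p\ge1$, the same inequality
holds because $R_1(\alpha^\star,\beta^\star)=0$.

Finally, \eqref{Eqn:Simultaneous} shows that
$(16R_1+8,\,16R_2+8)\in\mc{R}_C(M_1,M_2)$, which is the required inclusion.
\hfill\IEEEQED

\appendices

\section{Lower Bounds}
\label{App:Lower}

We prove Lemma~\ref{Lem:Cut}. The inequalities are preserved under limits, so
we may assume that $(R_1,R_2)$ is feasible. Fix a scheme with error
probability at most $\varepsilon$, and select $s$ users as follows.
\begin{itemize}
    \item For~\eqref{Eqn:Cut1}, take $s$ users of the first
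    $\lceil s/K_2\rceil$ mirrors. Let $Z$ consist of the memories of these
    users and these mirrors, and let $X$ be the server's message. Put $R=R_1$
    and $m=\lceil s/K_2\rceil p+sq$.
    \item For~\eqref{Eqn:Cut2}, take $s$ users of the first mirror. Let $Z$
    consist of their caches, and let $X$ be that mirror's message. Put $R=R_2$
    and $m=sq$.
\end{itemize}
Include in $Z$ all randomness used by the scheme. In both cases, $Z$ does not
depend on the requests, and $I(W_1,\dots,W_N;Z)\le mNF$. For fixed requests,
the estimates of the selected users are functions of $(X,Z)$. We must show
that $R\ge s(1-m)$.

Let $h_n\defeq H(W_n\mid W_1,\dots,W_{n-1},Z)$. By the chain rule,
\[
    \sum_{n=1}^N h_n=H(W_1,\dots,W_N\mid Z)\ge(1-m)NF.
\]
Since $s\le N$, we can let $\mc{S}$ index the $s$ largest of the $h_n$. Have
the selected users request the $s$ files $W_{\mc{S}}=(W_n)_{n\in\mc{S}}$, and
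fix the other requests arbitrarily. Then
\[
    s(1-m)F
    \overset{(a)}{\le}\sum_{n\in\mc{S}}h_n
    \overset{(b)}{\le}H(W_{\mc{S}}\mid Z)
    \le H(X)+H(W_{\mc{S}}\mid X,Z)
    \overset{(c)}{\le}RF+1+\varepsilon sF.
\]
Here $(a)$ holds by the choice of $\mc{S}$. Step $(b)$ is the chain rule for
$W_{\mc{S}}$ in increasing order of index, since conditioning on fewer files
cannot lower entropy. Step $(c)$ uses the length of $X$ and Fano's
inequality. Divide by $F$, and let $F\to\infty$ and then $\varepsilon\to0$.
\hfill\IEEEQED

\section{Gap Between the Achievable Rates and the Lower Bounds}
\label{App:Gap}

We prove Lemma~\ref{Lem:Gap}. Write $u=u(K,x)$ and choose
\[
    s=\lfloor u/8\rfloor.
\]
Each term in~\eqref{Eqn:u} is used once. The first gives $0\le s\le KK_2$, so
$s$ is admissible. The second, with $\lceil y\rceil\le\max\{1,2y\}$, bounds
the mirror memory in the cut:
\[
    \Bigl\lceil\frac{s}{K_2}\Bigr\rceil x
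    \le\max\Bigl\{x,\frac{2sx}{K_2}\Bigr\}
    \le\max\Bigl\{x,\frac14\Bigr\}
    \le x+\frac{1-x}{4}.
\]
The third bounds the user memory in the cut: $sq\le(1-x)/4$. Therefore
\[
    R\ge s\Bigl(1-x-\frac{1-x}{4}-\frac{1-x}{4}\Bigr)
    \ge\frac{1-x}{2}\Bigl(\frac{u}{8}-1\Bigr)
    \ge\frac{(1-x)u}{16}-\frac12,
\]
as claimed. \hfill\IEEEQED

\end{document}
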